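\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\lc}{{\rm lc}}

\begin{document}

\title[A short proof of the duality criterion]
{A short proof of the duality criterion for Reed--Muller-type codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez, Soprunov and Villarreal characterized the sets of points whose
Reed--Muller-type codes are dual to one another, up to monomial
equivalence, by means of the affine Hilbert function and the local
v-numbers. We prove their criterion, with its explicit multiplier and over
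any field, from the equation of a single hyperplane. The proof uses only
linear algebra and the division algorithm. We also give short proofs of
their duality theorem for Gorenstein ideals and of their theorems on the
duals of standard monomial codes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Fix a field $K$, the polynomial ring $S=K[t_1,\ldots,t_s]$, and a set
$X=\{P_1,\ldots,P_m\}$ of $m\geq 2$ points of $K^s$. We regard $K^m$ as a
ring under the componentwise product $x\cdot y$, with unit vectors
$\varepsilon_1,\ldots,\varepsilon_m$ and bilinear form
$\langle x,y\rangle=\sum_i x_iy_i$. Then
$$
\ev\colon S\rightarrow K^m,\quad f\mapsto (f(P_1),\ldots,f(P_m)),
$$
is a ring homomorphism, and its kernel is the \textit{vanishing ideal} $I$
of $X$. It is onto: a product of linear polynomials, one for each $j\neq i$,
vanishing at $P_j$ but not at $P_i$, maps to a non-zero multiple of
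$\varepsilon_i$.

Write $S_{\leq d}$ for the space of polynomials of degree at most $d$, with
$S_{\leq -1}=\{0\}$. The \textit{Reed--Muller-type codes} on $X$ are the
spaces $C_X(d):=\ev(S_{\leq d})$, and the \textit{affine Hilbert function}
is $H_I^a(d):=\dim_K C_X(d)$. Its \textit{regularity index} $r_0$ is the
least $d$ with $C_X(d)=K^m$. Since $C_X(0)=K(1,\ldots,1)$, we have
$r_0\geq 1$. Following \cite{LSV}, codes $C$ and $C'$ are called
\textit{monomially equivalent} if $C'=\beta\cdot C$ for some
$\beta\in(K^*)^m$. The set ${\rm Ass}(I)$ consists of the prime ideals of
the form $(I\colon f)$, and the \textit{v-number} ${\rm v}_\fp(I)$ at such a
prime $\fp$ is the least degree of an $f$ with $(I\colon f)=\fp$.

Choose a graded monomial order $\prec$. The \textit{standard monomials} are
those that are not the initial monomial of an element of $I$. They form a
set $\Delta_\prec(I)$, whose span $K\Delta_\prec(I)$ is mapped bijectively
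onto $K^m$ by $\ev$. The \textit{standard indicator function} of $P_i$ is the
polynomial $f_i\in K\Delta_\prec(I)$ with $\ev(f_i)=\varepsilon_i$, and
$\lc(f_i)$ is its leading coefficient.

Our subject is the following theorem of L\'opez, Soprunov and Villarreal
\cite[Theorem~6.5]{LSV}, stated there for finite fields.

\medskip
\noindent\textbf{Theorem~\ref{criterion}.} (Duality criterion)
\textit{With $d$ ranging over $-1,\ldots,r_0$, these three conditions are
equivalent.
\begin{enumerate}
\item[(a)] For each $d$, the codes $C_X(d)$ and $C_X(r_0-d-1)^\perp$ are
monomially equivalent.
\item[(b)] $H_I^a(d)+H_I^a(r_0-d-1)=m$ for each $d$, and
${\rm v}_\fp(I)=r_0$ for each $\fp\in{\rm Ass}(I)$.
\item[(c)] Some $g\in K\Delta_\prec(I)$ without zeros on $X$ satisfies
$C_X(r_0-d-1)^\perp=\ev(g)\cdot C_X(d)$ for each $d$.
\end{enumerate}
When they hold, $g$ is unique up to a non-zero scalar, one may take
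$g=\sum_i\lc(f_i)f_i$, and all $f_i$ have the same initial monomial.}
\medskip

The proof in \cite{LSV} builds the multiplier from the coefficients
$\lc(f_i)$ and then shows that it works. It relies on the Hilbert series of
the Cohen--Macaulay homogenization of $S/I$ (Proposition~2.8 there), on the
algebraic dual (Theorem~3.5), on the computation of $\deg(f_i)$ by colon
ideals (Propositions~4.5 and~4.6), and on the inverse of the evaluation
matrix (Theorem~5.4 and Proposition~6.4).

We proceed in the opposite order and need none of these results. Each of the
three conditions makes $C_X(r_0-1)$ a hyperplane
$\{x\mid\langle\beta,x\rangle=0\}$. The condition on v-numbers says that this
hyperplane misses every $\varepsilon_i$, that is, $\beta_i\neq 0$ for all
$i$. The formula for $g$ comes last, and says that the hyperplane contains
$\varepsilon_i/\beta_i-\varepsilon_1/\beta_1$.

The step that remains, orthogonality followed by a count of dimensions, is
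not new. It is the classical proof of duality for Reed--Muller codes
\cite[Chapter~13]{MS}, and it occurs in \cite[Theorem~5.4]{LSV}. The link
between the entries of $\beta$ and the v-numbers is
\cite[Proposition~6.4]{LSV}, where it is proved by inverting the evaluation
matrix. Duality for projective complete intersections is due to
Gonz\'alez-Sarabia and Renter\'ia \cite{GR}, and a related criterion for
one-point algebraic geometry codes is in \cite[Section~4]{GMRT}. A projective
version of Theorem~\ref{criterion} is given in \cite{GMOSV}, where a parity
check matrix also plays a role. We have not been able to consult the proof
in \cite{GMOSV}, and we claim no priority over it for the use of $\beta$.

In commutative algebra, (b) is the condition by which Davis, Geramita and
Orecchia characterized arithmetically Gorenstein sets of points \cite{DGO};
see also \cite{GKR,KLR} and \cite[Section~7]{EP}. In the proof of
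\cite[Proposition~4.1]{HSS}, an element of the canonical module does the
work of $\beta$.

Sections~\ref{prelim-section} and~\ref{criterion-section} contain the whole
proof of Theorem~\ref{criterion}. The later sections treat other main
results of \cite{LSV} in the same spirit. In
Section~\ref{gorenstein-section} we obtain the duality for Gorenstein ideals
directly from the socle, without Stanley's theorem on $h$-vectors or
Castelnuovo--Mumford regularity. In Section~\ref{monomial-section} we prove
the formula for the algebraic dual, the combinatorial condition for duality,
and the classification on a degenerate affine space.
Section~\ref{examples-section} gives an example.

\section{Preliminaries: v-numbers and standard polynomials}
\label{prelim-section}

In this section we express the terms of the criterion through the codes
$C_X(d)$. Let $\fp_i$ be the ideal of polynomials that vanish at $P_i$. The
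first statement is standard (cf.\ \cite[Lemma~4.4]{LSV}).

\begin{lemma}\label{v-lemma}
One has ${\rm Ass}(I)=\{\fp_1,\ldots,\fp_m\}$, and ${\rm v}_{\fp_i}(I)=r_0$
if and only if $\varepsilon_i\notin C_X(r_0-1)$.
\end{lemma}

\begin{proof}
The ideal $(I\colon f)$ is the vanishing ideal of the set
$T=\{P\in X\mid f(P)\neq 0\}$, so $S/(I\colon f)\simeq K^{|T|}$. Thus
$(I\colon f)$ is prime exactly when $\ev(f)\in K^*\varepsilon_i$ for some
$i$, and then it equals $\fp_i$. Hence ${\rm v}_{\fp_i}(I)$ is the least $d$
with $\varepsilon_i\in C_X(d)$. The codes increase with $d$ and
$C_X(r_0)=K^m$, so the claim follows.
\end{proof}

We use the division algorithm in this form
\cite[Chapter~2, \S3 and \S6]{CLO}: for any monomial order, each $f\in S$ is
congruent modulo $I$ to a unique $\overline f\in K\Delta_\prec(I)$, and if
the order is graded, then $f\in S_{\leq d}$ implies
$\overline f\in S_{\leq d}$. So $\ev\colon K\Delta_\prec(I)\to K^m$ is
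bijective, and for a graded order and $f\in K\Delta_\prec(I)$,
\begin{equation}\label{degree}
\ev(f)\in C_X(d)\iff f\in S_{\leq d}.
\end{equation}

\section{The duality criterion}\label{criterion-section}

\begin{theorem}[Duality criterion]\label{criterion}
Let $X\subset K^s$ consist of $m\geq 2$ points and let $\prec$ be a graded
monomial order. With $d$ ranging over $-1,\ldots,r_0$, these three
conditions are equivalent.
\begin{enumerate}
\item[(a)] For each $d$, the codes $C_X(d)$ and $C_X(r_0-d-1)^\perp$ are
monomially equivalent.
\item[(b)] $H_I^a(d)+H_I^a(r_0-d-1)=m$ for each $d$, and
${\rm v}_\fp(I)=r_0$ for each $\fp\in{\rm Ass}(I)$.
\item[(c)] Some $g\in K\Delta_\prec(I)$ without zeros on $X$ satisfies
$C_X(r_0-d-1)^\perp=\ev(g)\cdot C_X(d)$ for each $d$.
\end{enumerate}
When they hold, $g$ is unique up to a non-zero scalar, one may take
$g=\sum_i\lc(f_i)f_i$, and all $f_i$ have the same initial monomial.
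\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Comparing dimensions gives the equalities for
$H_I^a$. The case $d=0$ of (a) says that $C_X(r_0-1)^\perp$ is spanned by a
vector with no zero entry. So no $\varepsilon_i$ lies in $C_X(r_0-1)$, and
Lemma~\ref{v-lemma} applies.

(b) $\Rightarrow$ (c): By the case $d=0$ of (b), $C_X(r_0-1)$ is a hyperplane
$\{x\mid\langle\beta,x\rangle=0\}$. By Lemma~\ref{v-lemma} it contains no
$\varepsilon_i$, so every $\beta_i$ is non-zero. If $f\in S_{\leq d}$ and
$h\in S_{\leq r_0-d-1}$, then $fh\in S_{\leq r_0-1}$, and therefore
\begin{equation}\label{orthogonal}
\langle\beta\cdot\ev(f),\ev(h)\rangle=\langle\beta,\ev(fh)\rangle=0.
\end{equation}
Thus $\beta\cdot C_X(d)\subset C_X(r_0-d-1)^\perp$. By (b), both sides have
dimension $H_I^a(d)$, so they are equal. Take $g=\sum_i\beta_if_i$.

(c) $\Rightarrow$ (a): Use the multiplier $\ev(g)$.

Assume now that the conditions hold. By the case $d=0$ of (c), $\ev(g)$ spans
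the line $K\beta$, which determines $g$ up to a scalar. The hyperplane
$C_X(r_0-1)$ contains $\varepsilon_i/\beta_i-\varepsilon_1/\beta_1$ but not
$\varepsilon_1$. By Eq.~\eqref{degree}, $f_i/\beta_i-f_1/\beta_1$ lies in
$S_{\leq r_0-1}$ and $f_1$ does not. As $\prec$ is graded, $f_i/\beta_i$ and
$f_1/\beta_1$ have the same leading term. Scaling $\beta$ so that
$\beta_1=\lc(f_1)$, we get $\beta_i=\lc(f_i)$ for all $i$.
\end{proof}

\section{Duality for Gorenstein ideals}\label{gorenstein-section}

In this section we show that Gorenstein ideals satisfy the criterion. Let
$I^h\subset S[u]$ be the homogenization of $I$ and let $R=S[u]/I^h$. As in
\cite{LSV}, $I$ is called \textit{Gorenstein} if $R$ is a Gorenstein ring.

A form $F$ lies in $I^h$ exactly when $F(t_1,\ldots,t_s,1)\in I$. Hence
setting $u=1$ identifies $R_k$ with $C_X(k)$, and multiplication by $u$ with
the inclusion $C_X(k)\subset C_X(k+1)$. In particular $u$ is regular on $R$,
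and
$$
G:=R/uR=\bigoplus_{k=0}^{r_0}C_X(k)/C_X(k-1)
$$
is Artinian. We need one textbook fact
\cite[Proposition~3.1.19, Theorem~3.2.10]{BH}: if $R$ is Gorenstein, then the
socle of this Artinian reduction, that is, the annihilator of
$t_1,\ldots,t_s$ in $G$, has dimension $1$.

The next result contains \cite[Theorem~6.11, Corollary~6.15]{LSV}. That
Gorenstein ideals satisfy (b) goes back to \cite{DGO}. The proof is the
usual argument for the socle pairing, applied to the codes themselves.

\begin{theorem}\label{gorenstein}
If $I$ is Gorenstein, then all the assertions of Theorem~\ref{criterion}
hold.
\end{theorem}

\begin{proof}
The top component $G_{r_0}$ is non-zero and lies in the socle. So it is the
socle and has dimension $1$, and
$C_X(r_0-1)=\{x\mid\langle\beta,x\rangle=0\}$ for some $\beta$.

Given $0\neq x\in K^m$, let $k$ be the least integer with $x\in C_X(k)$. A
non-zero element of $G$ of degree less than $r_0$ is not in the socle, so its
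product with some variable is non-zero. Applying this $r_0-k$ times to the
class of $x$ in $G_k$, we find $y\in C_X(r_0-k)$ with
$x\cdot y\notin C_X(r_0-1)$, that is, $\langle\beta\cdot x,y\rangle\neq 0$.

In particular $\beta\cdot x\neq 0$ for all $x\neq 0$, so $\beta\in(K^*)^m$.
If $x\notin C_X(d)$, then $k\geq d+1$, so $y\in C_X(r_0-d-1)$ and
$\beta\cdot x\notin C_X(r_0-d-1)^\perp$. Together with
Eq.~\eqref{orthogonal}, this gives $\beta\cdot C_X(d)=C_X(r_0-d-1)^\perp$
for $-1\leq d\leq r_0$, which is condition (a).
\end{proof}

\section{The dual of a standard monomial code}\label{monomial-section}

In this section $\prec$ is any monomial order, and we write
$\cL_X:=\ev(\cL)$ for a subspace $\cL$ of $S$. A \textit{standard monomial
code} is a code $(K\Gamma)_X$ with $\Gamma\subset\Delta_\prec(I)$. Put
$\varphi(f):=\sum_if(P_i)$. The \textit{algebraic dual} of $\cL$ is
$$
\cL^\perp:=\{g\in K\Delta_\prec(I)\mid\varphi(gf)=0\text{ for all }f\in\cL\}.
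$$

\begin{theorem}[{\cite[Theorem~3.5]{LSV}}]\label{algebraic-dual}
$(\cL_X)^\perp=(\cL^\perp)_X$.
\end{theorem}

\begin{proof}
We have $\varphi(gf)=\langle\ev(g),\ev(f)\rangle$, and $\ev$ maps
$K\Delta_\prec(I)$ bijectively onto $K^m$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.4]{LSV}}]\label{combinatorial}
Let $t^e$ be a standard monomial whose coefficient $\beta_i$ in $f_i$ is
non-zero for every $i$. Let $\Gamma_1,\Gamma_2\subset\Delta_\prec(I)$ satisfy
$|\Gamma_1|+|\Gamma_2|=m$, and suppose that $t^e$ occurs in no
$\overline{u_1u_2}$ with $u_1\in\Gamma_1$, $u_2\in\Gamma_2$. Then
$\beta\cdot(K\Gamma_1)_X=((K\Gamma_2)_X)^\perp$.
\end{theorem}

\begin{proof}
Since $\overline f=\sum_if(P_i)f_i$, the coefficient of $t^e$ in
$\overline f$ is $\langle\beta,\ev(f)\rangle$. Taking $f=u_1u_2$ gives
$\langle\beta\cdot\ev(u_1),\ev(u_2)\rangle=0$. So the left side is contained
in the right side, and both have dimension $|\Gamma_1|$.
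\end{proof}

\subsection{Codes on a degenerate affine space}
Let $K$ be finite of characteristic $p$, let $A_j$ be a subgroup of $K^*$ of
order $d_j$, and take for $X$ the product $\cX=\prod_{j=1}^s(A_j\cup\{0\})$.
As $t_j^{d_j+1}-t_j\in I$ and $|\Delta_\prec(I)|=m=\prod_j(d_j+1)$, the
standard monomials are the $t^c$ with $0\leq c_j\leq d_j$ for all $j$. They
are permuted by the involution $(t^c)^*:=\prod_jt_j^{d_j-c_j}$.

For $\cA\subset\Delta_\prec(I)$, let $\widehat\cA\supset\cA$ be the set of
monomials obtained from members $t^a$ of $\cA$ by deleting any number of the
factors $t_j^{a_j}$ with $a_j=d_j$. The set $\cA$ is \textit{weakly
divisor-closed} if $\widehat\cA=\cA$. The power sum computation below is due
to Bras-Amor\'os and O'Sullivan when $\cX=K^s$ \cite[Section~2.2]{BO}. It
yields all the implications at once.

\begin{theorem}[{\cite[Theorem~7.8]{LSV}}]\label{degenerate}
Suppose that $p$ divides $d_j+1$ for all $j$, and let $\cL=K\cA$ with
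$\cA\subset\Delta_\prec(I)$. These three conditions are equivalent.
\begin{enumerate}
\item[(a)] The set $\cA$ is weakly divisor-closed.
\item[(b)] The monomials of $\Delta_\prec(I)\setminus\cA^*$ span $\cL^\perp$.
\item[(c)] The dual of $\cL_\cX$ is a standard monomial code.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma_j(n)$ be the sum of $x^n$ over $x\in A_j\cup\{0\}$. Then
$\sigma_j(0)=d_j+1=0$. For $n>0$, as $A_j$ is cyclic, $\sigma_j(n)=d_j=-1$ if
$d_j$ divides $n$, and $\sigma_j(n)=0$ otherwise. Hence, for standard $t^a$
and $t^c$,
$$
\varphi\big(t^a(t^c)^*\big)=\prod_{j=1}^s\sigma_j(d_j+a_j-c_j)
$$
is non-zero exactly when, for each $j$, either $c_j=a_j$ or
$(a_j,c_j)=(d_j,0)$. It follows that the monomials lying in $\cL^\perp$ are
those of $\Delta_\prec(I)\setminus(\widehat\cA)^*$. There are
$m-|\widehat\cA|$ of them, while $\dim_K\cL^\perp=m-|\cA|$ by
Theorem~\ref{algebraic-dual}. So $\cL^\perp$ is spanned by monomials if and
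only if $\widehat\cA=\cA$, and then (b) holds. Finally, by
Theorem~\ref{algebraic-dual}, both (b) and (c) imply that $\cL^\perp$ is
spanned by monomials, and this in turn implies (c).
\end{proof}

\section{An example}\label{examples-section}

We close by reading the criterion from $\beta$ for two sets with the same
Hilbert function.

\begin{example}
Let $K=\mathbb{F}_3$ and $s=2$. Both sets below have $r_0=2$ and
$H_I^a(d)=1,3,4$ for $d=0,1,2$, so the equalities for $H_I^a$ in
Theorem~\ref{criterion}(b) hold.

For $X=\{(0,0),(1,0),(0,1),(1,1)\}$, the hyperplane $C_X(1)$ has
$\beta=(1,-1,-1,1)$, so the criterion is satisfied. The entries of $\beta$
are the leading coefficients of the standard indicator functions
$$
(1-t_1)(1-t_2),\quad t_1(1-t_2),\quad (1-t_1)t_2,\quad t_1t_2.
$$

For $X=\{(0,0),(1,0),(-1,0),(0,1)\}$, one finds $\beta=(1,1,1,0)$, so the
criterion fails. The zero entry records that $\ev(t_2)=\varepsilon_4$, so
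that ${\rm v}_{\fp_4}(I)=1<r_0$.
\end{example}

\end{document}
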